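\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,booktabs,natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{\bf Simultaneous empirical best prediction intervals for small areas without a linking model: a sharp shrinkage threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Empirical best prediction intervals owe their coverage to a linking model. We ask whether the usual normal-theory simultaneous intervals for $m$ small area means can be published with a guarantee that uses no linking model at all. The answer depends on whether the shrinkage factors lie below a universal constant, $B^*=0.591\ldots$. We construct intervals that cover all $m$ means with probability at least $1-\alpha$, for every fixed vector of means and every $m$. If the Fay--Herriot model holds and the shrinkage factors stay below $B^*$, these intervals are identical to the usual ones, critical value included, in all but a vanishing fraction of the areas. Above $B^*$, every system of intervals that agrees with the usual one in this sense has worst-case coverage tending to zero. For that case we give an explicit formula for the smallest factor by which the intervals must be lengthened, and we show that the same construction attains it. The results allow covariates and unequal sampling variances. When the variances are equal, the same threshold and factor apply if the linking model is kept and only the distribution of the random effects is unknown.
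\end{abstract}

\section{Introduction}\label{sec:1}

Small area estimates are released as tables and maps, and their users single out particular areas after seeing the figures. A coverage statement is therefore most useful when it holds for all areas at once and for the population as it is. Direct intervals offer such a statement, but they are long. Model-based intervals are shorter, but their coverage is an average over hypothetical populations drawn from an assumed model. In this paper we determine when the model-based intervals can be given the guarantee of the direct ones, and what the guarantee costs when they cannot.

\medskip
\noindent\textbf{The area-level model.} For $i=1,\ldots,m$,

Level 1 (Sampling model): $y_i\mid\theta_i\overset{\rm ind}{\sim}\mathcal N(\theta_i,D_i)$;

Level 2 (Linking model): $\theta_i=\bm x_i'\bm\beta+u_i$, with $u_i\overset{\rm iid}{\sim}G$.

\medskip
\noindent The covariates $\bm x_i\in\mathbb R^p$ and the sampling variances $D_i$ are known, and $G$ has mean zero and variance $A$. The case $G=\mathcal N(0,A)$ is the model of \citet{fh}. Write $B_i=D_i/(A+D_i)$ for the shrinkage factor. The best linear predictor $(1-B_i)y_i+B_i\bm x_i'\bm\beta$ has error variance $g_{1i}=(1-B_i)D_i$. Substituting estimators of $\bm\beta$ and $A$ gives the empirical predictor $\hat\theta_i$ and the estimate $\hat g_{1i}$. The normal-theory simultaneous intervals are
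\begin{equation}\label{normal}
\hat I_i^N=\big[\hat\theta_i\pm z_m^*\sqrt{\hat g_{1i}}\,\big],\qquad \{2\Phi(z_m^*)-1\}^m=1-\alpha ,
\end{equation}
where $z_m^*\sim\sqrt{2\log m}$ is the critical value of \citet{sidak}. They are shorter than the direct intervals $y_i\pm z_m^*\sqrt{D_i}$ by a factor of about $\sqrt{1-B_i}$.

Most of the literature treats one area at a time and a parametric $G$. \citet{hm} and \citet{cll} reduced the coverage error by the parametric bootstrap, and \citet{yl} did so by adjusting the estimator of $A$. \citet{chl} showed that for a non-normal parametric $G$ the accuracy of the bootstrap depends on whether the standardized error of the best linear predictor is a pivot. They also showed that it is not a pivot in common non-normal families. For unknown $G$, \citet{akp} obtained intervals with guaranteed average coverage, and \citet{ks} and \citet{xie} developed nonparametric empirical Bayes intervals. None of these guarantees protects a given area with a given mean. The intervals of \citet{bh} do, but a Bonferroni combination of such intervals is asymptotically no shorter than the direct one (Remark~\ref{rem:bonf}).

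Simultaneous intervals under the linking model were studied by \citet{ganesh} and \citet{rls}. Here the form of $G$ matters greatly. With $t$-distributed effects, $\max_i|u_i|$ grows like a power of $m$, and the simultaneous coverage of \eqref{normal} tends to zero. \citet{kks} found that model-based confidence \emph{ellipsoids} remain asymptotically valid when the effects are held fixed, under moment conditions on the realized effects. Projecting an ellipsoid, however, gives intervals with length of order $\sqrt m$. For fixed means, \citet{bs} constructed nonequivariant simultaneous intervals, and the recent preprint \citet{widths} studies optimal rates for their widths. \citet{akp}, citing \citet{clm}, regard a substantial improvement on direct simultaneous intervals as impossible. The order $\sqrt{\log m}$ indeed cannot be improved. But the whole gain from shrinkage is a constant factor, so the question for small area estimation concerns the constant.

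Let $\Pp_{\bm\theta}$ denote probability under Level 1 alone, with $\bm\theta=(\theta_1,\ldots,\theta_m)'$ fixed. We call a system of intervals $J_1,\ldots,J_m$ \emph{conditionally valid} if
\begin{equation}\label{valid}
\inf_{\bm\theta\in\mathbb R^m}\Pp_{\bm\theta}(\theta_i\in J_i\text{ for all }i)\ge1-\alpha .
\end{equation}
This is the design-based requirement within the area-level framework. It implies simultaneous coverage under every linking model. We say that the intervals \eqref{normal} are \emph{certifiable} if there is a conditionally valid system which, when the Fay--Herriot model holds, satisfies $J_i=\hat I_i^N$ for all but $o_P(m)$ areas.

Our main result is that certifiability has a sharp threshold at
\begin{equation}\label{bstar}
B^*=1-\frac1{\cosh 2\xi^*}=0.591\ldots,\qquad\text{where }\ \xi^*\tanh\xi^*=\tfrac12,\quad \xi^*>0 .
\end{equation}
Equivalently, the threshold for $A/D_i$ is $0.691\ldots$. The usual intervals are certifiable when the $B_i$ stay below $B^*$. They are not certifiable when a positive fraction of the $B_i$ stay above it, and in that case we find the exact first-order cost of \eqref{valid}. To our knowledge the threshold, the cost function and the exact agreement with \eqref{normal} are new.

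Several of our tools come from earlier work. Calibrating a linear shrinkage interval against a least favorable distribution is the idea of \citet{akp}, who constrain that distribution through its moments. Optimizing over a confidence set for a nuisance parameter goes back at least to \citet{bb}, and \citet{iw} developed it for mixing distributions. Hermite perturbations of a normal prior were used for lower bounds by \citet{kim} and \citet{pw}, and Lemma~\ref{lem:diag} is essentially the diagonalization in the latter paper. Hiding a small mass at a distance of order $\sqrt{\log m}$ is familiar from sparse detection \citep{dj}. Our use of nonnegative polynomials follows the classical Chebyshev--Markov--Stieltjes method.

Section~\ref{sec:2} lists notation and regularity conditions. Section~\ref{sec:3} gives the construction, its coverage and its length. Section~\ref{sec:4} gives the matching lower bound, and Section~\ref{sec:5} evaluates the cost numerically. Section~\ref{sec:6} discusses limitations. All proofs are in the appendices.

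\section{Notation and regularity conditions}\label{sec:2}

The following notation is used throughout:
\begin{description}
\item $\ell=\log m$, $\ \epsilon=e^{-\sqrt\ell}$ and $M=\ell^{1/3}$;
\item $\phi_s$, the normal density with mean zero and \emph{variance} $s$, and $\phi=\phi_1$;
\item $\bar\Phi=1-\Phi$, and $z_a$, the solution of $\bar\Phi(z_a)=a$;
\item $d^2(f_1,f_2)=\int_{-\ell}^{\ell}(\sqrt{f_1}-\sqrt{f_2})^2$, a truncated squared Hellinger distance;
\item $\bm X=(\bm x_1,\ldots,\bm x_m)'$ and $h_{ii}=\bm x_i'(\bm X'\bm X)^{-1}\bm x_i$;
\item $\mathcal S$, a proper subset of pilot areas chosen without looking at the $y_i$, and $\bm X_{\mathcal S}$, the corresponding rows of $\bm X$;
\item $|J|$, the length of an interval $J$;
\item $\Pp$, probability under the Fay--Herriot model.
\end{description}

The coverage result needs only Level 1. The results on length use the following conditions:
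\begin{itemize}
\item[R1:] $\bm X$ has fixed rank $p$, and $\max_ih_{ii}=O(m^{-1})$;
\item[R2:] $A\in(0,\infty)$ is fixed and $1\le D_i\le\bar D<\infty$, where the lower bound $1$ is a choice of units;
\item[R3:] The estimators in \eqref{normal} satisfy $\hat A\ge0$ and, under $\Pp$,
\[
|\hat A-A|+\max_i|\bm x_i'(\hat{\bm\beta}-\bm\beta)|=O_P(m^{-1/2});
\]
\item[R4:] $\epsilon m/2\le\#\mathcal S\le2\epsilon m$ and $\bm X_{\mathcal S}'\bm X_{\mathcal S}\ge(\epsilon/2)\bm X'\bm X$ for large $m$.
\end{itemize}
Under R1, condition R4 can always be met. Include each area independently with probability $\epsilon$, and normalize $\bm X'\bm X$ to the identity. Then $\E\|\bm X_{\mathcal S}'\bm X_{\mathcal S}-\epsilon\bm I\|_F^2\le\epsilon\sum_ih_{ii}^2=o(\epsilon^2)$, so R4 holds with probability tending to one.

\section{Least favorable calibration}\label{sec:3}

The parametric bootstrap calibrates an interval at one fitted distribution of the effects. We calibrate it at the least favorable member of a confidence set for the empirical distribution of the realized effects. The steps are as follows.

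\begin{itemize}
\item[1.] From the pilot areas, compute the ordinary least squares estimator $\check{\bm\beta}$ and the estimator $\check A$ of \citet{pr}, truncated at zero. If they are undefined, set them to zero. For $i\notin\mathcal S$ let $r_i=y_i-\bm x_i'\check{\bm\beta}$.

\item[2.] Group the other areas into blocks $\mathcal A_b=\{i\notin\mathcal S:\lceil D_i/\epsilon^2\rceil=b\}$. Discard the empty blocks. Let $K$ be the number of blocks and $n_b=\#\mathcal A_b$. Put $\sigma_b=(b+1)\epsilon^2$ and $\check\gamma_b=\check A/(\check A+\sigma_b)$. Thus $\epsilon^2\le\sigma_b-D_i<2\epsilon^2$ for $i\in\mathcal A_b$.

\item[3.] With $\rho=4K\ell/(\alpha\epsilon^3)$, form a kernel estimate and a set of probability distributions:
\[
\hat f_b(y)=\frac1{n_b}\sum_{i\in\mathcal A_b}\phi_{\sigma_b-D_i}(y-r_i),\qquad
\mathcal C_b=\{H:\ n_b\,d^2(\hat f_b,H*\phi_{\sigma_b})<\rho\}.
\]

\item[4.] Let $\Lambda=-\log(1-\alpha+\alpha\epsilon^2)$ and
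\[
a_{b,t}(v)=\max_{i\in\mathcal A_b}\int_{-M}^{M}\bm1\{|v-\check\gamma_br|>t\}\,\phi_{D_i}(r-v)\,dr .
\]
Let $\hat t_b$ be the infimum of those $t\ge0$ for which
\begin{equation}\label{calib}
\int-\log\{1-a_{b,t}(v)\}\,dH(v)\le\frac{\Lambda}{m-\#\mathcal S}
\end{equation}
holds for every $H\in\mathcal C_b$.

\item[5.] If $i\in\mathcal A_b$ and $|r_i|\le M$, let $I_i=[\bm x_i'\check{\bm\beta}+\check\gamma_br_i\pm\hat t_b]$. For every other area let $I_i=[y_i\pm z_{\alpha\epsilon^2/(4m)}\sqrt{D_i}\,]$.

\item[6.] Report $\hat I_i=\hat I_i^N$ if $I_i\subset\hat I_i^N$, and $\hat I_i=I_i$ otherwise.
\end{itemize}

For each $t$, Step 4 maximizes a linear functional over a convex set. The integrand is bounded and continuous, and $\mathcal C_b$ is weakly open. It is therefore enough to consider finitely supported $H$ with rational atoms and weights, so $\hat t_b$ is measurable.

\begin{theorem}\label{thm:cover}
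For every $m\ge2$, every $\alpha\in(0,1)$, all $\bm X$ and $D_i>0$, and every $\bm\theta\in\mathbb R^m$,
\[
\Pp_{\bm\theta}(\theta_i\in\hat I_i\text{ for all }i)\ge1-\alpha .
\]
\end{theorem}
The proof is in Appendix A.

To describe the length of the intervals, associate with each $B\in(0,1)$ the number $\xi>0$ satisfying $\cosh2\xi=1/(1-B)$, and define
\begin{equation}\label{gamma}
\Gamma(B)=\max_{0\le\vartheta\le1}\ \frac{1-\vartheta/2}{1-\tanh\xi\,\tanh(\vartheta\xi)} .
\end{equation}

\begin{proposition}\label{prop:gamma}
The function $\Gamma$ is continuous and at least one. It equals one if and only if $B\le B^*$. It equals $(2-B)/\{4(1-B)\}$ if and only if $\xi\tanh\xi\ge1$, that is, $B\ge B^{**}\approx0.820$.
\end{proposition}
The proof is in Appendix B.

\begin{theorem}\label{thm:length}
Assume the Fay--Herriot model and R1--R4, and fix $\eta>0$. There is a constant $C$ such that, with probability tending to one, all but at most $Cme^{-\sqrt{\log m}}$ areas satisfy both of the following:
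\begin{itemize}
\item[(a)] $|\hat I_i|\le2(1+\eta)\sqrt{2\,\Gamma(B_i)\,g_{1i}\log m}$;
\item[(b)] if $B_i\le B^*-\eta$, then $\hat I_i=\hat I_i^N$.
\end{itemize}
Moreover, $|\hat I_i|\le\{2+o(1)\}\sqrt{2D_i\log m}$ uniformly over all areas and all data sets.
\end{theorem}
The proof is in Appendix D. Part (b) says much more than that the ratio of the lengths tends to one. That ratio would also tend to one if $\alpha=0.05$ were replaced by $\alpha=0.001$. In part (b) the published interval and its level are both unchanged. The last assertion shows that, to first order, nothing is lost relative to the direct intervals when the model fails.

The main step is the next proposition. Its part (b) gives a substitute for a pivot. Below the threshold, and among areas with moderate residuals, the standardized prediction error obeys the normal tail bound under every distribution of the effects that the data cannot rule out. The bound has negligible relative error down to probabilities of order $1/m$.

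\begin{proposition}\label{prop:pivot}
Fix $A>0$, $C_0>0$ and $\eta>0$. For $\sigma\in[1,\bar D+2]$ put $B=\sigma/(A+\sigma)$ and $g=(1-B)\sigma$. Let $H$ be a probability distribution with
\begin{equation}\label{close}
d^2(H*\phi_\sigma,\phi_{A+\sigma})\le e^{C_0\sqrt\ell}/m ,
\end{equation}
and let $\Pp_H$ be the law of $(v,r)$ when $v\sim H$ and $r\mid v\sim\mathcal N(v,\sigma)$. There is $c>0$ such that the following hold for all large $m$, uniformly in $\sigma$ and $H$.
\begin{itemize}
\item[(a)] $\Pp_H\{|r|\le M,\ |v|>(1+\eta)\sqrt{2\Gamma(B)g\ell}\,\}\le m^{-1-c}$.
\item[(b)] If $B\le B^*-\eta$, then for every $z\ge0$,
\[
\Pp_H\{|r|\le M,\ |v-(1-B)r|>z\sqrt g\,\}\le2\bar\Phi(z)(1+m^{-c})+m^{-1-c}.
\]
\end{itemize}
\end{proposition}
The proof is in Appendix C.

\begin{remark}
The proof explains the constant in \eqref{bstar}. After a change of scale, $m$ observations determine about $k_*=\ell/(2\xi)$ Hermite coefficients of the ratio of $H$ to the normal distribution. Hermite functions of order at most $k_*$ are concentrated on $x^2\le2k_*$. Inside this range, these coefficients and the positivity of $H$ determine local averages of the ratio. Outside it, extra mass can be hidden. The effects that escape the intervals \eqref{normal} lie near $x^2=2\ell\tanh\xi$, which is inside the range exactly when $\xi\tanh\xi<1/2$.
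\end{remark}

\section{Nonexistence of shorter intervals}\label{sec:4}

The bound in Theorem~\ref{thm:length}(a) cannot be improved, even by a procedure tailored to the true values of $\bm\beta$ and $A$.

\begin{theorem}\label{thm:lower}
Assume R2 and fix $\eta\in(0,1)$. Let $J_1,\ldots,J_m$ be any system of intervals, possibly randomized and possibly depending on $\bm\beta$ and $A$. Let $\mathcal E$ be the event that, for all but at most $me^{-\sqrt{\log m}}$ areas, $J_i$ contains both points
\[
\bm x_i'\bm\beta\pm(1-\eta)\sqrt{2\,\Gamma(B_i)\,g_{1i}\log m}.
\]
Then, uniformly over such systems,
\begin{equation}\label{lower}
\inf_{\bm\theta}\Pp_{\bm\theta}(\theta_i\in J_i\text{ for all }i)\le\Pp(\mathcal E)+o(1).
\end{equation}
In particular, $\Pp(\mathcal E)\ge1-\alpha-o(1)$ for every conditionally valid system.
\end{theorem}
The probability $1-\alpha$ cannot be raised, because a valid procedure may report empty intervals with probability close to $\alpha$. Theorems~\ref{thm:length} and~\ref{thm:lower} identify $\sqrt{\Gamma(B_i)}$ as the first-order factor by which \eqref{normal} must be lengthened. They also give the threshold.

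\begin{corollary}\label{cor}
Assume R1--R4.
\begin{itemize}
\item[(i)] If $\limsup_m\max_iB_i<B^*$, the intervals \eqref{normal} are certifiable. The average length of the $\hat I_i$ differs from that of the $\hat I_i^N$ by $O_P(\sqrt{\log m}\,e^{-\sqrt{\log m}})$.
\item[(ii)] Suppose that, for some $\eta>0$ and all large $m$, at least $\eta m$ areas have $B_i\ge B^*+\eta$. Then every system that agrees with \eqref{normal} in all but $o_P(m)$ areas has worst-case simultaneous coverage tending to zero.
\end{itemize}
\end{corollary}
Both results are proved in Appendix E.

\begin{remark}\label{rem:iid}
Suppose that the $D_i$ are equal. The proof of Theorem~\ref{thm:lower} then uses a single area-level model, with the same $\bm\beta$ and a symmetric distribution $G_m$ of the effects. Each fixed moment of $G_m$ is within $o(m^{-1/2})$ of the corresponding moment of $\mathcal N(0,A)$. So \eqref{lower} remains true when its left side is replaced by the infimum over $G$ of the simultaneous coverage under the area-level model. In this case, dropping the linking model altogether costs no more, to first order, than leaving $G$ unspecified.
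\end{remark}

\begin{remark}\label{rem:bonf}
The gain over direct intervals cannot be obtained by combining individually valid intervals. Suppose that $\Pp_{\bm\theta}(\theta_i\notin J_i)\le\alpha/m$ for all $\bm\theta$. As in \citet{pratt}, the Neyman--Pearson lemma gives
\[
\Pp_{\bm\theta}(\theta_i+t\notin J_i)\le\Phi(|t|/\sqrt{D_i}-z_{\alpha/m}).
\]
Hence $|J_i|\ge2(1-\eta)\sqrt{2D_i\log m}$ with probability tending to one, for every $\eta>0$.
\end{remark}

\section{Numerical illustration}\label{sec:5}

Table~\ref{tab} evaluates \eqref{gamma}. Its entries are limits as $m\to\infty$ and are not simulation results. The cost is modest just above the threshold and grows without bound as $B\to1$.

\begin{table}[htbp]
\centering
\caption{Limiting length of the optimal conditionally valid intervals, relative to the normal-theory and the direct simultaneous intervals.}\label{tab}
\begin{tabular}{lcccccc}
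\toprule
Shrinkage factor $B$ & 0.2 & 0.4 & $B^*$ & 0.7 & 0.8 & 0.9\\
\midrule
Normal theory: $\sqrt{\Gamma(B)}$ & 1 & 1 & 1 & 1.061 & 1.225 & 1.658\\
Direct: $\sqrt{(1-B)\Gamma(B)}$ & 0.894 & 0.775 & 0.639 & 0.581 & 0.548 & 0.524\\
\bottomrule
\end{tabular}
\end{table}

Consider the design used by \citet{cll} and \citet{chl}, with $A=1$ and five groups of areas having sampling variances $4.0$, $0.6$, $0.5$, $0.4$ and $0.2$. The last four groups have $B_i\le0.375$, so almost all of their areas eventually keep the normal-theory intervals. The first group has $B_i=0.8$. Its intervals must be lengthened by about $23\%$, and they are then still about $45\%$ shorter than the direct intervals.

\section{Discussion}\label{sec:6}

For simultaneous inference, the linking model can serve purely as a working model. Coverage need not depend on it, and when it holds and shrinkage is moderate, the published intervals are the usual ones. When shrinkage is heavier than $B^*$, part of the gain claimed by normal theory rests on tail behavior that the data cannot confirm. The factor $\sqrt{\Gamma(B)}$ measures that part.

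The results have limitations. Theorem~\ref{thm:cover} holds for every $m$, but the statements on length are asymptotic. Our tuning constants were chosen to keep the proofs short, and with them the gain appears only for extremely large $m$. A practical version would need sharper confidence sets in Step 3. The proof of Theorem~\ref{thm:cover} applies to any sets that contain the empirical distributions of the realized effects with the required probability. Like the direct simultaneous intervals, our intervals rely on normal sampling errors with known variances far into the tails.

Two questions are left open. At $B=B^*$ there is no first-order cost, but we do not know whether exact certification is possible. With unequal $D_i$ and a common unknown $G$, precisely measured areas carry information about the tails of $G$, so that weaker form of validity may have a higher threshold.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

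Throughout the appendices, $c$ and $C$ are positive constants that may change from line to line. They may depend on $A$, $\bar D$, $\alpha$, $\eta$, $C_0$ and the constants in R1. We write $a\lesssim a'$ for $a\le e^{C\sqrt\ell}a'$. Such factors are $m^{o(1)}$. From Appendix B onward, $m$ is large.

\section*{Appendix A. Proof of Theorem \ref{thm:cover}}

Each kernel in $\hat f_b$ takes values in $[0,1/\epsilon]$. Whenever the $r_i$ are independent, it follows that $\mathrm{Var}\,\hat f_b(y)\le\E\hat f_b(y)/(n_b\epsilon)$. Since $(\sqrt a-\sqrt{a'})^2\le(a-a')^2/a'$, we get $\E\{n_bd^2(\hat f_b,\E\hat f_b)\}\le2\ell/\epsilon$. By Markov's inequality,
\begin{equation}\label{band}
\max_b\,n_bd^2(\hat f_b,\E\hat f_b)<\rho\quad\text{with probability at least }1-\alpha\epsilon^2/2 .
\end{equation}

Fix $\bm\theta$ and condition on the pilot data. For $i\notin\mathcal S$ the numbers $v_i=\theta_i-\bm x_i'\check{\bm\beta}$ are then fixed, and the $r_i\sim\mathcal N(v_i,D_i)$ are independent. Let $H_b$ be the empirical distribution of $\{v_i:i\in\mathcal A_b\}$. Then $\E\hat f_b=H_b*\phi_{\sigma_b}$. So on the event in \eqref{band}, $H_b\in\mathcal C_b$ for every $b$.

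Let $t_b$ be the infimum of those $t\ge0$ for which \eqref{calib} holds with $H=H_b$. It is finite and, given the pilot data, nonrandom. Since $a_{b,t}$ increases to $a_{b,t_b}$ as $t\downarrow t_b$, inequality \eqref{calib} holds at $(t_b,H_b)$. Let $\mathcal F$ be the event that no $b$ and $i\in\mathcal A_b$ have both $|r_i|\le M$ and $|v_i-\check\gamma_br_i|>t_b$. By independence, its conditional probability is at least
\[
\prod_b\prod_{i\in\mathcal A_b}\{1-a_{b,t_b}(v_i)\}\ge\exp\Big(-\sum_b\frac{n_b\Lambda}{m-\#\mathcal S}\Big)=1-\alpha+\alpha\epsilon^2 .
\]
If $H_b\in\mathcal C_b$, then $\hat t_b\ge t_b$. Finally, all $m$ intervals $[y_i\pm z_{\alpha\epsilon^2/(4m)}\sqrt{D_i}]$ cover their means with probability at least $1-\alpha\epsilon^2/2$. On the intersection of this event, $\mathcal F$ and the event in \eqref{band}, we have $\theta_i\in I_i\subset\hat I_i$ for all $i$. The intersection has probability at least $1-\alpha$. \done

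\section*{Appendix B. Proof of Proposition \ref{prop:gamma} and three lemmas}

\noindent\textit{Proof of Proposition \ref{prop:gamma}.} Continuity is clear, and $\vartheta=0$ gives $\Gamma\ge1$. The ratio in \eqref{gamma} has a positive linear numerator and a positive convex denominator. Hence the first-order condition is necessary and sufficient for a maximum on $[0,1]$. The logarithmic derivative is $\xi\tanh\xi-1/2$ at $\vartheta=0$ and $\xi\tanh\xi-1$ at $\vartheta=1$. The value at $\vartheta=1$ is $\frac12\cosh^2\xi=(2-B)/\{4(1-B)\}$. Since $\xi\tanh\xi$ increases with $B$, the result follows. \done

\medskip
Let $\psi_0,\psi_1,\ldots$ be the Hermite functions, an orthonormal basis of $L^2(\mathbb R)$. The span $\mathcal H_n$ of $\{\psi_k:k\le n\}$ consists of the polynomials of degree at most $n$ multiplied by $e^{-x^2/2}$. We use the bound $|\psi_k|\le1$ \citep{indritz}, the generating function and Mehler's formula \citep[Chapter 1]{thang}. For $z\in\mathbb C$ and $s>0$ the last two read
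\begin{align}
\sum_k\psi_k(x)\frac{z^k}{\sqrt{k!}}&=\pi^{-1/4}\exp\Big(-\frac{x^2}2+\sqrt2xz-\frac{z^2}2\Big),\label{gen}\\
\sum_ke^{-ks}\psi_k(x)\psi_k(y)&=\frac1{\sqrt{\pi(1-e^{-2s})}}\exp\Big(-\frac{x^2+y^2}{2\tanh s}+\frac{xy}{\sinh s}\Big).\label{mehler}
\end{align}
In particular, for $u>0$,
\begin{equation}\label{Z}
Z(u,x):=\sum_ke^{-2uk}\psi_k(x)^2=\frac{e^{-x^2\tanh u}}{\sqrt{\pi(1-e^{-4u})}} .
\end{equation}
Let $p_{u,x}$ be the probability distribution on $k=0,1,\ldots$ with weights $e^{-2uk}\psi_k(x)^2/Z(u,x)$.

We now work in units in which the sampling variance is one. Let $\omega=(1-B)/B$ be the variance of the normal effects in these units. It ranges over a compact subset of $(0,\infty)$, and all bounds are uniform on that set. Put
\[
\gamma=1-B=\frac\omega{1+\omega},\quad f=\phi_{1+\omega},\quad s_1^2=\gamma\coth\xi,\quad s_2^2=2(1+\omega)\tanh\xi,\quad k_*=\frac\ell{2\xi}.
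\]
Note that $\sinh^2\xi=1/(2\omega)$ and $\coth^2\xi=1+2\omega$. The prediction error variance is $\gamma$.

\begin{lemma}\label{lem:diag}
Let $\Delta$ be a finite signed measure with $(\Delta*\phi)/\sqrt f\in L^2$. There is $c_\omega>0$, continuous in $\omega$, such that
\[
\int\frac{(\Delta*\phi)^2}f=c_\omega\sum_ke^{-2k\xi}\Delta_k^2,\qquad\Delta_k=\int\frac{\psi_k(v/s_1)}{\phi_\omega(v)}\,\Delta(dv).
\]
\end{lemma}
\noindent\textit{Proof.} By \eqref{mehler}, both $\phi_\omega(v)\phi(y-v)/\sqrt{f(y)}$ and $\sum_ke^{-k\xi}\psi_k(v/s_1)\psi_k(y/s_2)$ are constant multiples of
\[
\exp\Big\{-\frac{v^2}{2\gamma}+vy-\frac{(1+2\omega)y^2}{4(1+\omega)}\Big\}.
\]
Each function $\psi_k(y/s_2)/\sqrt{f(y)}$ is bounded, because $s_2^2<2(1+\omega)$. By Fubini's theorem, the inner product of $(\Delta*\phi)/\sqrt f$ with $\psi_k(\cdot/s_2)$ is a fixed multiple of $e^{-k\xi}\Delta_k$. Parseval's identity completes the proof. \done

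\medskip
Define
\[
Q_L(x)=\sum_k\min(1,e^{L-2k\xi})\,\psi_k(x)^2,\qquad V_L(x)=\max_{0\le\vartheta\le1}\{x^2\tanh(\vartheta\xi)-\vartheta L\}.
\]

\begin{lemma}\label{lem:Q}
Let $L\in\{\ell/2,\ell\}$. Uniformly for $x^2\le C\ell$, we have $Q_L(x)=\exp\{-V_L(x)+O(\sqrt\ell)\}$. The same holds for the sum restricted to $k\le C'\ell$, with $C'$ depending on $C$.
\end{lemma}
\noindent\textit{Proof.} Let $\vartheta$ maximize $q(\vartheta)=x^2\tanh(\vartheta\xi)-\vartheta L$ over $[\ell^{-1/2},1]$. Since $q'=O(\ell)$, we have $q(\vartheta)=V_L(x)+O(\sqrt\ell)$. Put $u=\vartheta\xi$ and $Y_k=L-2k\xi$, with positive and negative parts $Y_k^\pm$. Then
\[
Q_L(x)=e^{\vartheta L}Z(u,x)\sum_kp_{u,x}(k)\exp\{-\vartheta Y_k^+-(1-\vartheta)Y_k^-\},
\]
and $e^{\vartheta L}Z(u,x)=\exp\{-q(\vartheta)+O(\log\ell)\}$ by \eqref{Z}. This gives the upper bound.

Differentiating $\log Z$ shows that $p_{u,x}$ has mean and variance
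\[
\frac{x^2}2\sech^2u+\frac1{e^{4u}-1}\qquad\text{and}\qquad\frac{x^2}2\sech^2u\tanh u+\frac1{2\sinh^22u}=O(\ell).
\]
By Chebyshev's inequality, it gives probability at least $1/2$ to indices $k=\frac12x^2\sech^2u+O(\sqrt\ell)$. For these, $k\le C'\ell$ and $Y_k=-q'(\vartheta)+O(\sqrt\ell)$. There are three cases.
\begin{itemize}
\item If $\vartheta$ is interior, then $q'(\vartheta)=0$, so $Y_k=O(\sqrt\ell)$.
\item If $\vartheta=1$, then $q'(\vartheta)\ge0$, so $Y_k^+=O(\sqrt\ell)$.
\item If $\vartheta=\ell^{-1/2}$, then $q'(\vartheta)\le0$, so $Y_k^-=O(\sqrt\ell)$. Also $\vartheta Y_k^+\le\sqrt\ell$.
\end{itemize}
In each case $\vartheta Y_k^++(1-\vartheta)Y_k^-=O(\sqrt\ell)$, which gives the lower bound. \done

\begin{lemma}\label{lem:bump}
Let $W(x)=\exp\{-(x-x_0)^2/(2\tau)\}$ with $0<\tau\le1$. For $k\ge\max(1,2x_0^2)$, we have $|\int W\psi_k|\le Ck^{1/4}e^{-\tau k/8}$.
\end{lemma}
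\noindent\textit{Proof.} Let $T(z)=\sum_k(\int W\psi_k)z^k/\sqrt{k!}$. Integrating \eqref{gen} against $W$ gives, for $z=(a_1+\mathrm ia_2)/\sqrt2$,
\[
|T(z)|\le C\exp\Big\{\frac{|z|^2}2-\frac{(a_1-x_0)^2+\tau a_2^2}{2(1+\tau)}\Big\}.
\]
On the circle $|z|^2=k$ we have $(a_1-x_0)^2+\tau a_2^2\ge\tau(\sqrt{2k}-|x_0|)^2\ge\tau k/2$. Cauchy's estimate and the bound $\sqrt{k!}\,(e/k)^{k/2}\le Ck^{1/4}$ finish the proof. \done

\medskip
The function $\Gamma$ enters through
\[
\Psi(v):=\ell-\frac{v^2}{2\gamma}+\frac12V_\ell\Big(\frac v{s_1}\Big)
=\max_{0\le\vartheta\le1}\Big[\Big(1-\frac\vartheta2\Big)\ell-\frac{v^2}{2\gamma}\{1-\tanh\xi\tanh(\vartheta\xi)\}\Big].
\]
As a function of $v^2/(2\gamma)$, this is a maximum of affine functions with slopes at most $-\sech^2\xi$. By \eqref{gamma} it vanishes at $v^2/(2\gamma)=\Gamma(B)\ell$. Hence, for fixed $\eta>0$,
\begin{equation}\label{psi}
\begin{aligned}
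\Psi(v)&\le-c\ell&&\text{if }|v|\ge(1+\eta)\sqrt{2\Gamma(B)\gamma\ell},\\
\Psi(v)&\ge c\ell&&\text{if }|v|\le(1-\eta)\sqrt{2\Gamma(B)\gamma\ell}.
\end{aligned}
\end{equation}

\section*{Appendix C. Proof of Proposition \ref{prop:pivot}}

Divide $v$ and $r$ by $\sqrt\sigma$ and use the notation of Appendix B. This only decreases the cutoff $M$. Put
\[
f_H=H*\phi,\qquad y_e=\sqrt{2(1+\omega)\ell},\qquad\kappa=(1+\gamma)/2,\qquad v_e=\kappa y_e .
\]
Then $f(y_e)$ is a constant multiple of $1/m$, and \eqref{close} gives $\int_{|y|\le y_e+1}(\sqrt{f_H}-\sqrt f)^2\lesssim1/m$. Let $H_0$ be the restriction of $H$ to $[-v_e,v_e]$, and let $H_1=H-H_0$.

\medskip
\noindent\textit{Step 1: removing distant mass.} We show that
\begin{equation}\label{chi}
\int\frac{(H_0*\phi-f)^2}f\lesssim\frac1m\qquad\text{and}\qquad\Pp_H(|r|\le M,\ |v|>v_e)\le m^{-1-c}.
\end{equation}
Every normal mixture satisfies $f_H(y+s)+f_H(y-s)\ge2e^{-s^2/2}f_H(y)$. Integrating over $s\in[0,1]$ gives $f_H(y)\le\int_{y-1}^{y+1}f_H$. Since $f_H\le2f+2(\sqrt{f_H}-\sqrt f)^2$, we obtain
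\begin{equation}\label{point}
f_H(y)\lesssim f(y)\qquad\text{for }|y|\le y_e .
\end{equation}
Consequently $\int_{|y|\le y_e}(f_H-f)^2/f\lesssim1/m$.

As a function of $y$, the ratio $\phi(y-v)/\sqrt{f(y)}$ is proportional to $\exp\{-\kappa(y-v/\kappa)^2/2\}$. For $|v|>v_e$ it is monotone on $[-y_e,y_e]$. So on that interval, by \eqref{point},
\[
\frac{H_1*\phi(y)}{\sqrt{f(y)}}\le\frac{f_H(y_e)+f_H(-y_e)}{\sqrt{f(y_e)}}\lesssim m^{-1/2}.
\]
For $|v|\le v_e$ its mode lies in $[-y_e,y_e]$. So for $|y|>y_e$,
\[
\frac{H_0*\phi(y)}{\sqrt{f(y)}}\lesssim m^{-1/2}\exp\{-\kappa(|y|-y_e)^2/2\}.
\]
Together with $\int_{|y|>y_e}f\le2/m$, these bounds prove the first part of \eqref{chi}.

For $v>v_e$ and $|r|\le M$,
\[
\frac{\phi(r-v)}{\phi(y_e-v)}\le\exp\{y_e^2/2-v_e(y_e-M)\}=m^{-\omega+o(1)}.
\]
Integrate in $v$ and $r$, and use $f_H(y_e)\lesssim1/m$. With the symmetric bound for $v<-v_e$, this proves the second part.

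\medskip
\noindent\textit{Step 2: proof of (a).} Define a nonnegative measure $\mu$, supported on $x^2\le C\ell$, by
\[
\int F\,d\mu=\frac1{s_1}\int\frac{F(v/s_1)}{\phi_\omega(v)}\,dH_0(v).
\]
Replacing $H_0$ by $\mathcal N(0,\omega)$ would give Lebesgue measure. Apply Lemma~\ref{lem:diag} to $H_0-\mathcal N(0,\omega)$. By \eqref{chi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{moment}
\Big|\int F\,d\mu-\int F\,dx\Big|\lesssim m^{-1/2}e^{n\xi}\|F\|_2\qquad\text{for all }n\text{ and all }F\in\mathcal H_n .
\end{equation}
The function $F_j(x)=\psi_j(x/\sqrt2)^2$ is nonnegative and belongs to $\mathcal H_{2j}$. It satisfies $\|F_j\|_2^2\le\int F_j\,dx=\sqrt2$. Thus \eqref{moment} gives
\[
\min(1,e^{\ell/2-2j\xi})\int F_j\,d\mu\lesssim1 .
\]
Sum over $j\le C'\ell$ and apply Lemma~\ref{lem:Q} with $L=\ell/2$. Since $V_{\ell/2}(x/\sqrt2)=V_\ell(x)/2$, we obtain
\begin{equation}\label{mass}
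\int e^{-V_\ell(x)/2}\,d\mu(x)\lesssim1 .
\end{equation}
For $|r|\le M$ and $|v|\le v_e$ we have $\phi(r-v)\phi_\omega(v)\le m^{o(1)}e^{-v^2/(2\gamma)}$. Therefore, for any $t$,
\[
\int_{|v|>t}\phi(r-v)\,dH_0(v)\le m^{-1+o(1)}\sup_{|v|>t}e^{\Psi(v)} .
\]
Take $t=(1+\eta)\sqrt{2\Gamma(B)\gamma\ell}$, use \eqref{psi} and integrate over $|r|\le M$. With the second part of \eqref{chi}, this proves (a).

\medskip
\noindent\textit{Step 3: a cutoff function.} Now let $B\le B^*-\eta$. Then $\Gamma(B)=1$, and we can fix $\delta>0$ with $2(1+\delta)^2\xi\tanh\xi\le1-3\delta$. Put
\[
v_1=(1+\delta)\sqrt{2\gamma\ell},\qquad x_1=v_1/s_1,\qquad j_*=\lfloor(1-2\delta)k_*/2\rfloor .
\]
By the choice of $\delta$, $x_1^2/2\le(1-3\delta)k_*$. For a small constant $u>0$, define
\[
\chi(x)=\sum_{j\le j_*}p_{u,x/\sqrt2}(j)\in[0,1].
\]
By \eqref{Z},
\begin{equation}\label{cut1}
\chi(x)\exp(-\tfrac12x^2\tanh u)\in\mathcal H_{2j_*}.
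\end{equation}
Markov's inequality applied to $e^{uj}$ gives, for $|x|\le x_1$,
\begin{equation}\label{cut2}
1-\chi(x)\le e^{-uj_*}\frac{Z(u/2,x/\sqrt2)}{Z(u,x/\sqrt2)}\le\sqrt2\,e^{-u(j_*-x^2/4)}\le m^{-c}.
\end{equation}
Applied to $e^{-2sj}$ with $s\ge0$, it gives, for all $x$,
\[
\chi(x)\le\exp\big[2sj_*-\tfrac12x^2\{\tanh(u+s)-\tanh u\}\big].
\]
Taking $s=1$ and using $\chi\le1$ shows that $\int\chi\,dx=O(\sqrt\ell)$.

Next take $s=\vartheta\xi$ with $\vartheta\in[0,1]$. Then $2sj_*\le\vartheta(1-2\delta)\ell/2$. Also $\tanh(u+s)-\tanh u\ge\tanh s-us$, because $\sech^2$ has Lipschitz constant less than one. Choose $u$ so small that $u\xi x^2\le2\delta\ell$ for all $|x|\le v_e/s_1$. Optimizing over $\vartheta$ gives $\chi\le e^{-V_\ell/2}$ on the support of $\mu$. By \eqref{mass},
\begin{equation}\label{cut3}
\int\chi\,d\mu+\int\chi\,dx\lesssim1 .
\end{equation}

\medskip
\noindent\textit{Step 4: local averages.} We show that, for all real $w$,
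\begin{equation}\label{local}
\int_{|v|\le v_1}\frac{\phi_{\gamma\omega}(v-w)}{\phi_\omega(v)}\,dH_0(v)\le1+m^{-c}.
\end{equation}
The left side is $\int_{|x|\le x_1}W\,d\mu$, where $W(x)=s_1\phi_{\gamma\omega}(s_1x-w)$ is a normal density. If $|w|>2v_1$, then $W\le m^{-c}$ on $|x|\le x_1$, and \eqref{local} follows from \eqref{cut2} and \eqref{cut3}.

Let $|w|\le2v_1$. Expand $W$ in the orthogonal basis $\psi_k(x\sqrt{\tanh u})$, and let $W_1$ be the sum of the terms with $k\le\delta k_*$. In the variable $x\sqrt{\tanh u}$, the function $W$ is a bounded multiple of the function in Lemma~\ref{lem:bump}, with
\[
\tau=\gamma\omega\tanh(u)/s_1^2,\qquad x_0^2\le4x_1^2\tanh u .
\]
We may take the constant $u$ so small that also $\tau\le1$ and $2x_0^2\le\delta k_*$. Lemma~\ref{lem:bump} and $|\psi_k|\le1$ then give $\sup|W-W_1|\le m^{-c}$.

The function $W_1$ is a polynomial of degree at most $\delta k_*$ multiplied by $\exp(-\frac12x^2\tanh u)$. By \eqref{cut1}, $W_1\chi\in\mathcal H_n$ for some $n\le(1-\delta)k_*$. Moreover $\|W_1\chi\|_2\le\|W\|_2\le C$. So \eqref{moment} gives
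\[
\Big|\int W_1\chi\,d\mu-\int W_1\chi\,dx\Big|\lesssim m^{-\delta/2}.
\]
By \eqref{cut3}, replacing $W_1$ by $W$ changes each integral by at most $m^{-c}$. Hence $\int W\chi\,d\mu\le\int W\,dx+m^{-c}=1+m^{-c}$. Now \eqref{local} follows from \eqref{cut2} and the nonnegativity of $\mu$.

\medskip
\noindent\textit{Step 5: proof of (b).} Let $w=v-\gamma r$. If $v\sim\mathcal N(0,\omega)$, then $w\sim\mathcal N(0,\gamma)$ is independent of $v-w\sim\mathcal N(0,\gamma\omega)$. The conditional density of $w$ given $v$ does not depend on the law of $v$, so it always equals $\phi_\gamma(w)\phi_{\gamma\omega}(v-w)/\phi_\omega(v)$. By \eqref{local},
\[
\Pp_H\{|v|\le\min(v_1,v_e),\ |w|>z\sqrt\gamma\}\le2\bar\Phi(z)(1+m^{-c}).
\]
The event $\{|r|\le M,\ |v|>\min(v_1,v_e)\}$ has probability at most $m^{-1-c}$, by \eqref{chi} and by part (a) with $\delta$ in place of $\eta$. This proves (b). \done

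\section*{Appendix D. Proof of Theorem \ref{thm:length}}

If $|r|\le M$ and $|v-\check\gamma_br|>t$, then both $|v-r|$ and $|v|$ exceed $t-M$. In particular,
\begin{equation}\label{sup}
\sup_va_{b,t}(v)\le2\bar\Phi\{(t-M)/\sqrt{\sigma_b}\}\qquad\text{for }t\ge M .
\end{equation}
At $t=M+\{2\sigma_b(\ell+\sqrt\ell)\}^{1/2}$ the right side is at most $\epsilon/m$, so \eqref{calib} holds for every $H$. Also $z_{\alpha\epsilon^2/(4m)}\sim z_m^*\sim\sqrt{2\ell}$ and $\hat g_{1i}\le D_i$. This proves the last assertion of the theorem.

\medskip
\noindent\textit{The exceptional areas.} Put $\zeta_i=\bm x_i'(\bm\beta-\check{\bm\beta})$. By R4, $\E\sum_i\zeta_i^2\le2p(A+\bar D)/\epsilon$. Moreover $\zeta_i^2\le h_{ii}\sum_j\zeta_j^2$. Before truncation, $\check A$ is an unbiased quadratic function of normal variables with variance $O\{1/(\epsilon m)\}$. So with probability tending to one,
\begin{equation}\label{pilot}
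\sum_i\zeta_i^2\le\rho,\qquad\max_i|\zeta_i|+|\check A-A|+\max_i|\bm x_i'(\hat{\bm\beta}-\bm\beta)|+|\hat A-A|\le m^{-2/5}.
\end{equation}

Given the pilot data, the $r_i\sim\mathcal N(\zeta_i,A+D_i)$ are independent. The conditional mean of $\hat f_b$ is $\bar f_b=n_b^{-1}\sum_{i\in\mathcal A_b}\phi_{A+\sigma_b}(\cdot-\zeta_i)$. By convexity of the squared Hellinger distance, $n_bd^2(\bar f_b,\phi_{A+\sigma_b})\le\sum_i\zeta_i^2/4$. Combine this with \eqref{band}, \eqref{pilot} and the triangle inequality. With probability tending to one,
\begin{equation}\label{ball}
n_bd^2(H*\phi_{\sigma_b},\phi_{A+\sigma_b})\le9\rho\qquad\text{for all }b\text{ and all }H\in\mathcal C_b .
\end{equation}
We work on the event where \eqref{pilot} and \eqref{ball} hold.

Call a block large if $n_b\ge\epsilon^3m$. We have $K\le C\epsilon^{-2}$ and $\rho\lesssim1$. So in a large block every $H\in\mathcal C_b$ satisfies \eqref{close}, with a fixed $C_0$. The other blocks contain at most $C\epsilon m$ areas in total, and the pilot set at most $2\epsilon m$. When $\max_i|\zeta_i|\le1$, the conditional expectation of the number of areas with $|r_i|>M$ is at most $me^{-c\ell^{2/3}}=o(\epsilon m)$. It therefore suffices to prove (a) and (b) for an area $i$ in a large block $b$ with $|r_i|\le M$.

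Let $B$, $g$ and $\Pp_H$ be as in Proposition~\ref{prop:pivot} with $\sigma=\sigma_b$. Then $|B-B_i|+|g-g_{1i}|=O(\epsilon^2)$. For $j\in\mathcal A_b$ we have $\phi_{D_j}\le(1+\epsilon^2)\phi_{\sigma_b}$. For $t\ge c\sqrt\ell$, \eqref{sup} shows that $a_{b,t}$ is bounded by a negative power of $m$. For such $t$,
\begin{equation}\label{reduce}
\int-\log(1-a_{b,t})\,dH\le(1+2\epsilon^2)\,\Pp_H(|r|\le M,\ |v-\check\gamma_br|>t).
\end{equation}

\medskip
\noindent\textit{Proof of (a).} Take $t=(1+\eta/2)\sqrt{2\Gamma(B)g\ell}+M$. By Proposition~\ref{prop:pivot}(a), the right side of \eqref{reduce} is $o(1/m)$, uniformly over $\mathcal C_b$. Hence $\hat t_b\le t$, and continuity of $\Gamma$ gives the stated bound for $|I_i|$. The bound also holds for $|\hat I_i^N|$, since $\Gamma\ge1$.

\medskip
\noindent\textit{Proof of (b).} Here $B\le B^*-\eta/2$. Take $z=z_m^*-\epsilon/\ell$ and $t=z\sqrt g+m^{-1/3}$. By \eqref{pilot}, $M|\check\gamma_b-(1-B)|\le m^{-1/3}$. Also $\bar\Phi(z)/\bar\Phi(z_m^*)=1+O(\epsilon/\sqrt\ell)$, and $\bar\Phi(z_m^*)$ is of exact order $1/m$. By Proposition~\ref{prop:pivot}(b), the right side of \eqref{reduce} is at most $2\bar\Phi(z_m^*)\{1+o(\epsilon)\}$. On the other hand,
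\[
\frac\Lambda{m-\#\mathcal S}\ge\frac{-\log(1-\alpha)}m\{1-O(\epsilon^2)\}(1+\epsilon/2)\ge2\bar\Phi(z_m^*)(1+\epsilon/3),
\]
because $2\bar\Phi(z_m^*)=1-(1-\alpha)^{1/m}\le-\log(1-\alpha)/m$. Thus $\hat t_b\le t$, and so
\[
z_m^*\sqrt{\hat g_{1i}}-\hat t_b\ge c\epsilon/\ell-O(\epsilon^2\sqrt\ell).
\]
By \eqref{pilot} and $|r_i|\le M$, the centers of $I_i$ and $\hat I_i^N$ differ by $O(M\epsilon^2)=o(\epsilon/\ell)$. Hence $I_i\subset\hat I_i^N$, and Step 6 reports $\hat I_i^N$. \done

\section*{Appendix E. Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor}}

\noindent\textit{A least favorable distribution.} Fix an area, and use the units and notation of Appendix B with $B=B_i$. Put
\[
v_0=(1-\eta)\sqrt{2\Gamma(B)\gamma\ell},\qquad x_0=v_0/s_1,\qquad N=\ell^{-1}Q_\ell(x_0)^{-1/2},
\]
and let $F(x)=\sum_{k\le k_*}\psi_k(x_0)\psi_k(x)$. With $\delta_{v_0}$ the point mass at $v_0$, define
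\[
\Delta(dv)=N\big\{\phi_\omega(v_0)\,\delta_{v_0}(dv)-s_1^{-1}F(v/s_1)\phi_\omega(v)\,dv\big\}.
\]
By the Cauchy--Schwarz inequality, $N\sup|F|\le\ell^{-1}\sqrt{k_*+1}=o(1)$. The coefficients in Lemma~\ref{lem:diag} are $\Delta_k=0$ for $k\le k_*$ and $\Delta_k=N\psi_k(x_0)$ for $k>k_*$. Therefore
\[
\int\frac{(\Delta*\phi)^2}f\le\frac{CN^2Q_\ell(x_0)}m=\frac C{m\ell^2}.
\]
The same bound holds for $\Delta(\mathbb R)^2$, again by the Cauchy--Schwarz inequality.

Let $\bar\Delta$ be the average of $\Delta$ and its reflection about zero, and set
\[
H=\{1-\Delta(\mathbb R)\}\,\mathcal N(0,\omega)+\bar\Delta .
\]
For large $m$ this is a symmetric probability distribution, and
\begin{equation}\label{hide}
\int\frac{(H*\phi-f)^2}f\le\frac C{m\ell^2}.
\end{equation}
It has atoms of mass $N\phi_\omega(v_0)/2$ at $\pm v_0$. By Lemma~\ref{lem:Q} and \eqref{psi}, for $|r|\le M$,
\begin{equation}\label{atom}
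\phi(r\mp v_0)\,H(\{\pm v_0\})\ge m^{-1-o(1)}e^{\Psi(v_0)}\ge m^{-1+c_1},
\end{equation}
where $c_1>0$ does not depend on the area.

\medskip
\noindent\textit{Proof of Theorem \ref{thm:lower}.} Under an alternative law $\Pp'$, let the $u_i/\sqrt{D_i}$ be independent, each with the distribution $H$ constructed for its area. Let $\theta_i=\bm x_i'\bm\beta+u_i$, and keep Level 1. By \eqref{hide}, the chi-square divergence between the laws of $(y_1,\ldots,y_m)$ under $\Pp'$ and $\Pp$ is at most $\{1+C/(m\ell^2)\}^m-1=o(1)$. So their total variation distance tends to zero.

Call area $i$ deficient if $|y_i-\bm x_i'\bm\beta|\le M\sqrt{D_i}$ and $J_i$ omits one of the two points in the theorem. Let $U$ be the number of deficient areas. Under $\Pp'$, given the data and any auxiliary randomization, the $\theta_i$ are independent. Since $H*\phi\le1$, \eqref{atom} shows that each deficient interval misses its mean with conditional probability at least $m^{-1+c_1}$. Therefore
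\begin{align*}
\inf_{\bm\theta}\Pp_{\bm\theta}(\theta_i\in J_i\text{ for all }i)&\le\Pp'(\theta_i\in J_i\text{ for all }i)\\
&\le\Pp'(U\le\epsilon m/2)+\exp(-\epsilon m^{c_1}/2)\\
&\le\Pp(U\le\epsilon m/2)+o(1).
\end{align*}
Under $\Pp$, with probability tending to one, at most $\epsilon m/2$ areas have $|y_i-\bm x_i'\bm\beta|>M\sqrt{D_i}$. Hence $\Pp(U\le\epsilon m/2)\le\Pp(\mathcal E)+o(1)$. \done

\medskip
If the $D_i$ are equal, $\Pp'$ is itself an area-level model. By \eqref{hide} and the Cauchy--Schwarz inequality, each fixed moment of $H*\phi$ is within $o(m^{-1/2})$ of that of $f$. The moments of $H$ are fixed linear combinations of those of $H*\phi$. This proves Remark~\ref{rem:iid}.

\medskip
\noindent\textit{Proof of Corollary \ref{cor}.} Part (i) follows from Theorem~\ref{thm:cover} and Theorem~\ref{thm:length}(b), since all the intervals have length $O(\sqrt\ell)$.

For (ii), Proposition~\ref{prop:gamma} and R2 give $\Gamma(B_i)\ge1+c$ whenever $B_i\ge B^*+\eta$. By R3, $|\hat I_i^N|=2\sqrt{2g_{1i}\ell}\,\{1+o_P(1)\}$ uniformly in $i$. Apply Theorem~\ref{thm:lower} with a constant $\eta'$ satisfying $(1-\eta')^2(1+c)>1$. For a system as in (ii), with probability tending to one at least $\eta m/2$ intervals are too short to contain both points. So $\Pp(\mathcal E)\to0$, and \eqref{lower} gives the result. \done

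\end{document}
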